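\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,microtype}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\move}{{\mathfrak m}}
\newcommand{\weight}{{\mathfrak a}}

\begin{document}

\title[Bipolar oriented maps with large faces: short proofs]{Short proofs of the limit theorems for bipolar oriented random planar maps with large faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kavvadias and Miller proved that bipolar oriented random planar maps with heavy-tailed face degrees have a Benjamini-Schramm limit, and that the walk which encodes the limit rescales to a correlated pair of $\alpha$-stable L\'evy processes.  We give short proofs of both theorems which are independent of each other.  The local limit is deduced from the fact that the walk is centered, with no use of stable processes, and holds for all boundary lengths which are sublinear in the number of edges.  The scaling limit is obtained by building the walk out of the jumps of its limit, with an error which is a square integrable martingale.
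\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\parindent 0 pt
\setlength{\parskip}{0.20cm plus1mm minus1mm}

\section{Introduction}
\label{sec:intro}

\subsection{Overview and setting}

A \emph{bipolar oriented planar map} is a finite planar map, possibly with multiple edges, carrying an acyclic orientation with exactly one source and one sink, both on the unbounded face.  These two vertices are the \emph{poles}.  We draw all edges pointing upward, so that the poles divide the outer boundary into a western and an eastern side.  Kenyon, Miller, Sheffield, and Wilson \cite{kmsw} encoded such maps by lattice paths in a quadrant.  For suitable face weights, their bijection turns a random map into a conditioned random walk.

The local limit of uniform bipolar oriented maps was constructed by Gwynne, Holden, and Sun \cite[Section~3.3]{ghs}, and a quenched version is due to Borga and Maazoun \cite{bm}.  There the steps of the walk have all moments, so sharp estimates for walks in cones \cite{dw} are available.  Kavvadias and Miller \cite{km} treated maps with \emph{large faces}, whose walks have infinite variance, in order to relate them to $\mathrm{SLE}_\kappa(\kappa-4)$ on Liouville quantum gravity.  They first prove a stable scaling limit for the walk, by vague convergence and truncation of jumps as in \cite{rg}.  They then use it twice to obtain the local limit.  To bound the probability of the conditioning, they combine it with a small ball estimate for the stable process, which is proved by a Gaussian approximation of the small jumps and by steering the large ones.  To show that the infinite map is locally finite, they combine it with fluctuation theory and an analysis of the times at which vertices leave the boundary.

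In this work we reprove both theorems of \cite{km} without these ingredients.  There are three simplifications.
\begin{itemize}
\item We move the walk to distance $\epsilon n$ from the axes, rather than to its natural scale $n^{1/\alpha}$.  This costs a factor $e^{-O(\epsilon n)}$, and afterwards the law of large numbers keeps it in the quadrant.  The resulting bound $e^{-o(n)}$ on the conditioning is weaker than the one in \cite{km}, but it is all that the local limit requires.
\item The two endpoints of an edge are given by two passage times of the walk.  Hence a ball of the map is determined by finitely many steps as soon as the coordinates of the walk are unbounded below.
\item Thinning the jumps of the limiting process and rounding them to integers produces the face steps of the walk \emph{exactly}.  The scaling limit then follows from Doob's inequality.
\end{itemize}

Several ideas are borrowed.  Playing an exponential concentration bound against a subexponential conditioning is the scheme of \cite{km}, and goes back to Sheffield's work on FK-weighted maps \cite{sheffield}; see also Chen \cite{chen}.  Pushing a walk into a cone before releasing it is used, on the diffusive scale, by Garbit and Raschel \cite{gr}.  Our description of the edges is a rephrasing of the sewing procedure of \cite{kmsw}, and reading adjacency from running minima is standard for such bijections \cite{ghs}.  Thinning couplings between L\'evy processes and their stable limits are studied in \cite{gkm}, and the scaling limit itself belongs to a classical family of invariance principles \cite{skorokhod}.  Our proofs rely only on the bijection of \cite{kmsw} and on textbook facts, which are recalled where they are used.

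\subsection{Main results}

Fix $\alpha\in(1,2)$ and define $C_0,p_0,C_1$ by
\[
\frac1{C_0}=\sum_{k\geq2}\binom{k-1}{2}k^{-\alpha-2},\qquad
\frac1{p_0}=1+C_0\sum_{k\geq2}(k-1)k^{-\alpha-2},\qquad C_1=p_0C_0 .
\]
The face weights of \cite{km} are $\weight_k=C_0L^{-k}k^{-\alpha-2}$ for $k\geq2$, where $L>0$ is arbitrary.  Let $A_n,B_n\in\N_0$ satisfy
\[
A_n+B_n=o(n).
\]
The case considered in \cite{km} is $A_n=\lfloor An^{1/\alpha}\rfloor$, $B_n=\lfloor Bn^{1/\alpha}\rfloor$ with $A,B>0$.  Among the bipolar oriented maps with $n+1$ edges, western boundary length $A_n+1$, and eastern boundary length $B_n+1$, we sample $G_n$ with probability proportional to the product of $\weight_{\deg f}$ over the bounded faces $f$.  Such maps exist for all large $n$ by Proposition~\ref{prop:lower_bound}.

Write $\move_e=(1,-1)$ and $\move_{i,j}=(-i,j)$, let $S=\{\move_e\}\cup\{\move_{i,j}:i,j\in\N_0\}$, and define a probability measure on $S$ by
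\[
\mu(\move_e)=p_0,\qquad \mu(\move_{i,j})=C_1(i+j+2)^{-\alpha-2}.
\]
Let $Z=(X,Y)$ be the walk indexed by $\Z$ with $Z_0=0$ whose steps $w_t=Z_t-Z_{t-1}$ are i.i.d.\ with law $\mu$.  It encodes an infinite map $G$ with edges $(e_t)_{t\in\Z}$, as we recall in Section~\ref{sec:maps}.  We denote the lower and upper endpoints of an edge $e$ by $e^-$ and $e^+$, and we set $\rho=e_0^+$.  Finally, $B_G(v,r)$ is the ball of radius $r$ about $v$ for the graph distance, rooted at $v$, and $\cong$ denotes isomorphism of rooted graphs.

\begin{definition}
Random rooted graphs $(\Gamma_n,o_n)$ converge to $(\Gamma,o)$ in the Benjamini-Schramm sense \cite{bs} if $\p[B_{\Gamma_n}(o_n,r)\cong H]\to\p[B_\Gamma(o,r)\cong H]$ for all $r\in\N$ and all finite rooted graphs $H$.
\end{definition}

\begin{theorem}
\label{thm:local}
The following limits hold in the Benjamini-Schramm sense.
\begin{enumerate}[(i)]
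\item If $\rho_n$ is the upper endpoint of a uniform edge of $G_n$, then $(G_n,\rho_n)$ converges to $(G,\rho)$.
\item If $\rho_n$ is a uniform vertex of $G_n$, then $(G_n,\rho_n)$ converges to $(G,\rho)$ conditioned on $\{w_1=\move_e\}$.
\end{enumerate}
In each case $\p[B_{G_n}(\rho_n,r)\cong H\,|\,G_n]$ also converges in probability to the corresponding limit.
\end{theorem}

This contains \cite[Theorem~1.1]{km}.  We treat two rootings because both appear there.  The introduction of \cite{km} takes a uniform vertex, while \cite[Section~5]{km} takes the active vertex at a uniform step, which is the rooting in (i) up to a total variation error of $1/(n+1)$.  The two limits are different, so the conditioning in (ii) cannot be dropped; see Remark~\ref{rem:roots}.

For the second result, let $(t_k,j_k)$ be the jump times and sizes of a two-sided $\alpha$-stable L\'evy process with L\'evy measure $C_1z^{-\alpha-1}\,dz$ on $(0,\infty)$.  Independently, let $(U_k)$ be i.i.d.\ and uniform on $[0,1]$.  Let $W=(W^1,W^2)$ be the c\`adl\`ag process indexed by $\R$ with $W_0=0$ whose increments are the compensated sums of the jumps $(-U_kj_k,(1-U_k)j_k)$, made at the times $t_k$.  Convergence in the Skorokhod topology will mean $J_1$ convergence of $\R^2$-valued functions on $[-K,K]$ for every $K\in\N$.  By \cite[Theorem~12.1]{billingsley}, this is the topology of the metric used in \cite{km}.  The next statement is \cite[Theorem~1.2]{km}.

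\begin{theorem}
\label{thm:scaling}
As $n\to\infty$, the processes $(n^{-1/\alpha}Z_{\lfloor nt\rfloor})_{t\in\R}$ converge in law to $W$ in the Skorokhod topology.
\end{theorem}

\subsection{Outline}

Section~\ref{sec:maps} explains how the map is read from the walk.  Theorem~\ref{thm:scaling} is proved in Section~\ref{sec:scaling}.  Theorem~\ref{thm:local} is proved in Sections~\ref{sec:words} and~\ref{sec:bs}, which do not use Section~\ref{sec:scaling}.

\section{Bipolar oriented maps and lattice paths}
\label{sec:maps}

\subsection{From lattice paths to edges and vertices}

In this subsection $Z=(X,Y)$ is a deterministic path with steps $w_t=Z_t-Z_{t-1}\in S$.  We call $(Z_t)_{0\leq t\leq n}$ an \emph{excursion} if it stays in $\N_0^2$ and $X_0=Y_n=0$.

The sewing procedure of \cite{kmsw} starts from an edge $e_0$ and adds an edge $e_t$ at step $t$.  We refer to the eastern boundary of the structure at time $t$ as the \emph{frontier}.  It is an upward path through $e_t$, and its part above the \emph{active vertex} $e_t^+$ consists of slots for edges which are yet to be added.  If $w_t=\move_e$, then $e_t$ fills the slot just above $e_{t-1}$; when there is none, the frontier is first extended by a new top vertex.  If $w_t=\move_{i,j}$, one attaches a face whose western side consists of $e_{t-1}$ and the $i$ frontier edges below it.  The eastern side of this face has $j$ new vertices and $j+1$ slots.  It replaces the western side in the frontier, and $e_t$ fills its lowest slot.

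\begin{theorem}[{\cite[Section~2.2]{kmsw}}]
\label{thm:kmsw}
Sewing is a bijection from $n$-step excursions from $(0,a)$ to $(b,0)$ onto bipolar oriented maps with $n+1$ edges, western boundary length $a+1$, and eastern boundary length $b+1$.  The steps $\move_{i,j}$ correspond to the bounded faces, a step $\move_{i,j}$ giving a face of degree $i+j+2$.
\end{theorem}

Along an excursion a new top vertex appears whenever $Y$ reaches a new minimum, so $Y_0$ times in all.  We place these $Y_0$ vertices on the frontier above $e_0$ from the outset, which does not change the final map.

For a path indexed by $\Z$, the frontier at time $0$ is a bi-infinite line through $e_0$.  The steps $w_1,w_2,\ldots$ are performed to its east and the steps $w_0,w_{-1},\ldots$ are undone to its west, so that the above rule relates the frontiers at times $t-1$ and $t$ for every $t\in\Z$.  Up to a shift of time, this is the definition of $G$ in \cite[Section~5.1]{km}.  We call a path \emph{admissible} if either it is an excursion, or it is indexed by $\Z$ and both $X$ and $Y$ are unbounded below in both time directions.

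Cutting the frontier at $e_t$ splits its vertices into two stacks.  The \emph{lower stack} lists them from $e_t^-$ downward, and we give them the \emph{levels} $X_t,X_t-1,\ldots$.  The \emph{upper stack} lists them from $e_t^+$ upward, with levels $Y_t,Y_t-1,\ldots$.  The sewing rule now reads as follows.
\begin{itemize}
\item The step $\move_e$ \emph{transfers} the front vertex of the upper stack to the front of the lower stack.
\item The step $\move_{i,j}$ permanently removes $i$ vertices from the front of the lower stack and puts $j$ new vertices at the front of the upper stack.
\end{itemize}
In particular, a vertex keeps its level while it remains in one stack, and it is transferred at most once.  When $w_s=\move_e$, we write $v_s=e_{s-1}^+=e_s^-$ for the vertex transferred at step $s$.  For an excursion the source and the sink stay at level $0$ of the two stacks, and we denote them by $v_{-\infty}$ and $v_{+\infty}$.

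\begin{lemma}
\label{lem:endpoints}
For an admissible path, $s\mapsto v_s$ is a bijection from $\{s:w_s=\move_e\}$ onto the vertices which are not poles.  Moreover $e_t^-=v_{\sigma(t)}$ and $e_t^+=v_{\tau(t)}$, where
\begin{equation}
\label{eqn:endpoints}
\sigma(t)=\sup\{s\leq t:X_{s-1}<X_t\},\qquad \tau(t)=\inf\{s>t:Y_s<Y_t\}.
\end{equation}
\end{lemma}
\begin{proof}
The vertex at level $h$ of the upper stack at time $t$ stays there until the first $s>t$ with $Y_s<h$.  Only $\move_e$ decreases $Y$, so this vertex is $v_s$.  The vertex at level $h$ of the lower stack at time $t$ arrived there at the last $s\leq t$ with $X_{s-1}<h$.  Only $\move_e$ increases $X$, so this vertex is $v_s$.  By admissibility these times exist, unless the path is an excursion and $h=0$, in which case the vertex is a pole.  Every vertex lies on some frontier, so the first claim follows.  For the second, take $h=X_t$ and $h=Y_t$.
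\end{proof}

The infinite map is connected: consecutive vertices of the lower stack are adjacent, and $e_t^-$ either equals $e_{t-1}^+$ or lies in the lower stack at time $t-1$.

\subsection{The law of the encoding path}

From now on $Z$ is the random walk with step law $\mu$.  Let $F_n$ be the event that $((0,A_n)+Z_t)_{0\leq t\leq n}$ is an excursion ending at $(B_n,0)$.  The computations in the next lemma are those of \cite{kmsw,km}.

\begin{lemma}
\label{lem:law}
The measure $\mu$ has a finite first moment and mean zero, and $Z$ is a.s.\ admissible.  The steps of the excursion which encodes $G_n$ have the law of $(w_1,\ldots,w_n)$ given $F_n$.
\end{lemma}
\begin{proof}
Grouping the steps $\move_{i,j}$ according to $k=i+j+2$ gives
\[
\sum_{i,j}i\,\mu(\move_{i,j})=\sum_{i,j}j\,\mu(\move_{i,j})=C_1\sum_{k\geq2}\binom{k-1}{2}k^{-\alpha-2}=p_0,
\]
so $\mu$ is centered.  A centered random walk on $\Z$ is recurrent \cite{cf}, hence a.s.\ unbounded below unless it is constant.  This applies to the four walks $(X_{\pm t})_{t\geq0}$, $(Y_{\pm t})_{t\geq0}$.

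The steps of a given $n$-step excursion have probability $p_0^n\prod_fC_0(\deg f)^{-\alpha-2}$, where $f$ ranges over the bounded faces of its map.  This is proportional to $\prod_f\weight_{\deg f}$, because $\sum_f\deg f=2n-A_n-B_n$ is the same for all of the maps in question.
\end{proof}

\section{Path scaling limit}
\label{sec:scaling}

We will deduce Theorem~\ref{thm:scaling} from the following coupling.  It says that, after a time change, $n$ steps of the walk stay within distance of order $n^{1/2}$ of $W$.

\begin{proposition}
\label{prop:coupling}
From $W$ and independent randomness one can construct a copy of $Z$, an increasing homeomorphism $\lambda$ of $\R$, and a process $M$ such that a.s.
\[
Z_{\lfloor t\rfloor}=W_{\lambda(t)}+M_{\lambda(t)}\quad\text{for all}\quad t\in\R,\qquad \lim_{|t|\to\infty}\lambda(t)/t=1,
\]
and $\E[\sup_{|s|\leq T}|M_s|^2]\leq CT$ for all $T>0$, where $C$ depends only on $\alpha$.
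\end{proposition}

We recall the basic properties of compensated Poisson integrals (see, e.g., \cite{kallenberg}).  Consider a Poisson point process on $\R\times E$ with intensity $dt\otimes\nu$ and a function $h\colon E\to\R^2$ with $\int\min(|h|,|h|^2)\,d\nu<\infty$.  Let $I(h)$ be the c\`adl\`ag process vanishing at $0$ whose increment over $(a,b]$ is the compensated sum of $h$ over the points with times in $(a,b]$.  It does not depend on the truncation used to define the sum, and it is linear in $h$.  If $h\in L^2(\nu)$, then $I(h)$ is a martingale in each time direction with $\E|I_s(h)|^2=|s|\int|h|^2d\nu$.  Doob's inequality then gives
\begin{equation}
\label{eqn:doob}
\E\Big[\sup_{|s|\leq T}|I_s(h)|^2\Big]\leq8T\int|h|^2\,d\nu.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
We construct the walk in {\it Step 1} and bound the error in {\it Step 2}.

\noindent{\it Step 1}.  The substitution $(x,y)=(uz,(1-u)z)$ has $dx\,dy=z\,dz\,du$.  The jumps $(-x,y)$ of $W$ therefore form a Poisson point process with intensity $C_1(x+y)^{-\alpha-2}\,dt\,dx\,dy$ on $\R\times(0,\infty)^2$.  Independently for each jump, mark it as \emph{kept} with probability
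\[
q(x,y)=\left(\frac{x+y}{\lfloor x\rfloor+\lfloor y\rfloor+2}\right)^{\alpha+2}\leq1,
\]
and as \emph{discarded} otherwise.  Add an independent Poisson process of \emph{extra} points on $\R$ with rate $p_0$.  Let $dt\otimes\nu$ be the intensity of the resulting marked process, and define two functions of the marks by
\[
\begin{array}{c|ccc}
 &\text{kept}&\text{discarded}&\text{extra}\\ \hline
h&(-x,y)&(-x,y)&0\\
g&(-\lfloor x\rfloor,\lfloor y\rfloor)&0&(1,-1)
\end{array}
\]
Then $W=I(h)$.

On the square $[i,i+1)\times[j,j+1)$ the kept points have the constant density $C_1(i+j+2)^{-\alpha-2}=\mu(\move_{i,j})$.  Consequently the times $\cdots<T_0\leq0<T_1<\cdots$ of the kept and extra points form a Poisson process of rate one, and the values $w_k$ of $g$ at these points are i.i.d.\ with law $\mu$.  Let $Z$ be the walk with these steps.  Since $\mu$ is centered, the compensator of $g$ vanishes, so $I_s(g)=Z_k$ for $s\in[T_k,T_{k+1})$.  Let $\lambda$ be the linear interpolation of $k\mapsto T_k$ and let $M=I(g-h)$.  Then $Z_{\lfloor t\rfloor}=I_{\lambda(t)}(g)=W_{\lambda(t)}+M_{\lambda(t)}$, and $\lambda(t)/t\to1$ by the strong law of large numbers.

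\noindent{\it Step 2}.  The kept and extra points have total rate one and satisfy $|g-h|^2\leq2$.  At a discarded point we have $|g-h|\leq z:=x+y$.  Moreover
\[
1-q(x,y)\leq1-\Big(1-\frac{2}{z+2}\Big)^{\alpha+2}\leq\frac8z .
\]
It follows that
\[
\int|g-h|^2\,d\nu\leq2+C_1\int_0^\infty z^2\min(1,8/z)\,z^{-\alpha-1}\,dz .
\]
The last integral converges at $0$ because $\alpha<2$ and at $\infty$ because $\alpha>1$.  The bound on $M$ is now \eqref{eqn:doob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
The process $s\mapsto n^{1/\alpha}W_{s/n}$ has the same jump intensity as $W$, hence the same law.  Apply Proposition~\ref{prop:coupling} to it to obtain $Z^n,\lambda^n,M^n$, and put $\theta_n(t)=\lambda^n(nt)/n$.  Then $Z^n$ has the law of $Z$ and
\begin{equation}
\label{eqn:error}
n^{-1/\alpha}Z^n_{\lfloor nt\rfloor}-W_{\theta_n(t)}=n^{-1/\alpha}M^n_{n\theta_n(t)} .
\end{equation}
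Fix $K\in\N$.  As $\lambda^n$ has the law of $\lambda$, we have $\sup_{|t|\leq K}|\theta_n(t)-t|\to0$ in probability.  When this supremum is at most $K$, the right side of \eqref{eqn:error} is bounded on $[-K,K]$ by $n^{-1/\alpha}\sup_{|s|\leq2Kn}|M^n_s|$.  The second moment of this quantity is at most $2CKn^{1-2/\alpha}$, which tends to $0$.

It remains to make the time change fix $\pm K$.  Given $\delta\in(0,1)$, replace $\theta_n$ on $[-K,-K+\delta]$ and $[K-\delta,K]$ by affine pieces which do so.  With probability tending to one the result is an increasing homeomorphism of $[-K,K]$, still uniformly close to the identity, and $W\circ\theta_n$ changes by at most the oscillation of $W$ within distance $2\delta$ of $K$ or of $-K$.  This oscillation tends to $0$ with $\delta$, since $W$ is a.s.\ continuous at $\pm K$.  Hence $n^{-1/\alpha}Z^n_{\lfloor n\cdot\rfloor}\to W$ in probability for the $J_1$ topology on $[-K,K]$, for every $K$.
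\end{proof}

\section{Local statistics of the conditioned walk}
\label{sec:words}

For $m\in\N$ let $\mu_m$ be the law of $(w_{-m},\ldots,w_m)$.  For $D\subseteq S^{2m+1}$ let $N_n(D)$ be the number of $t\in\{m+1,\ldots,n-m\}$ with $(w_{t-m},\ldots,w_{t+m})\in D$.

\begin{theorem}
\label{thm:words}
Under $\p[\,\cdot\,|\,F_n]$, we have $N_n(D)/n\to\mu_m(D)$ in probability.
\end{theorem}

Without the conditioning, deviations of $N_n(D)/n$ are exponentially unlikely.  The theorem will therefore follow from the next estimate.

\begin{proposition}
\label{prop:lower_bound}
We have $n^{-1}\log\p[F_n]\to0$ as $n\to\infty$.
\end{proposition}
\begin{proof}
Let $c>0$ be the least of the probabilities of $\move_e,\move_{0,0},\move_{1,0},\move_{0,1}$.  The pairs of steps
\[
(\move_{0,1},\move_e),\quad(\move_e,\move_{1,0}),\quad(\move_{1,0},\move_{0,0}),\quad(\move_{0,1},\move_{0,0}),\quad(\move_{0,0},\move_{0,0})
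\]
have displacements $(1,0)$, $(0,-1)$, $(-1,0)$, $(0,1)$, $(0,0)$.  Each pair stays in $\N_0^2$ whenever it starts and ends there.  Thus the walk can go from any point of $\{0,\ldots,2k\}^2$ to any point of this square in exactly $8k$ steps, without leaving $\N_0^2$, with probability at least $c^{8k}$.

Fix $\epsilon\in(0,1/16)$, set $k=\lfloor\epsilon n\rfloor$, and take $n$ so large that $A_n,B_n\leq2k$.  We ask the walk to go from $(0,A_n)$ to $(k,k)$ in this way, then to stay within distance $k$ of $(k,k)$ for $n-16k$ steps, and then to go to $(B_n,0)$ in this way.  By the Markov property,
\[
\p[F_n]\geq c^{16k}\,\p\Big[\max_{0\leq t\leq n}|Z_t|\leq k\Big].
\]
Since $\mu$ is centered, the last probability tends to $1$ by the strong law of large numbers.  Hence $\liminf n^{-1}\log\p[F_n]\geq16\epsilon\log c$, and $\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
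We use the bounded differences inequality \cite{mcdiarmid}: if a function of $n$ independent variables changes by at most $b$ when one variable is changed, then it deviates from its mean by $x$ or more with probability at most $2\exp(-2x^2/(nb^2))$.  The count $N_n(D)$ is such a function of $w_1,\ldots,w_n$, with $b=2m+1$ and mean $(n-2m)\mu_m(D)$.  So for each $\delta>0$,
\[
\p\big[\,|N_n(D)-(n-2m)\mu_m(D)|\geq\delta n\,\big|\,F_n\big]\leq\frac{2\exp(-2\delta^2n/(2m+1)^2)}{\p[F_n]} .
\]
The right side tends to $0$ by Proposition~\ref{prop:lower_bound}.
\end{proof}

\section{Benjamini-Schramm convergence}
\label{sec:bs}

\subsection{Balls are determined by finitely many steps}

Fix $r\in\N$.  We say that a word $\omega\in S^{2m+1}$ \emph{forces} a rooted graph $H$ if the following holds.  Whenever the steps of an admissible path at times $t-m,\ldots,t+m$ spell $\omega$, the ball of radius $r$ about $e_t^+$ in its map is isomorphic to $H$.  This definition covers finite and infinite maps at once.

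\begin{proposition}
\label{prop:forcing}
If $Z$ is admissible, then $G$ is locally finite and $(w_{-m},\ldots,w_m)$ forces $B_G(\rho,r)$ for all large $m$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:endpoints} to attach a finite time interval to each edge and each vertex of $G$.  To $e_t$ we attach $[\sigma(t)-1,\tau(t)]$.  By \eqref{eqn:endpoints}, the increments of the path on this interval determine $\sigma(t)$ and $\tau(t)$, whatever the path does elsewhere.

To $v_s$ we attach an interval $[a,b]$ with
\[
a<s<b,\qquad Y_a\leq Y_s,\qquad X_b\leq X_{s-1},
\]
which exists by admissibility.  If $\tau(t)=s$, then $Y>Y_s$ on $[t,s-1]$, so $a<t<s$.  If $\sigma(t)=s$, then $X>X_{s-1}$ on $[s,t]$, so $s\leq t<b$.  Thus all edges at $v_s$ have indices in $(a,b)$, and the increments on $[a,b]$ determine these indices, again whatever the path does elsewhere.

In particular $G$ is locally finite.  So for all large $m$ the interval $[-m,m]$ contains the intervals attached to the vertices of $B_G(\rho,r)$ and to all edges incident to them, among which is $e_0$.  Suppose that $(w_{-m},\ldots,w_m)$ occurs in another admissible path, with vertices $v_s'$ and edges $e_t'$, and shift its time so that the occurrence is centered at $0$.  Then $(e_0')^+=v'_{\tau(0)}$.  For each $v_s$ in $B_G(\rho,r)$, the edges at $v_s'$ have the same indices as the edges at $v_s$, and so do their endpoints.  By induction on the distance to the root, $v_s\mapsto v_s'$, $e_t\mapsto e_t'$ is an isomorphism from $B_G(\rho,r)$ onto the ball of radius $r$ about $(e_0')^+$.
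\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $r$, a finite rooted graph $H$, and a set $S'\subseteq S$.  By Lemma~\ref{lem:law} we may take $G_n$ to be encoded by $(w_1,\ldots,w_n)$ under $\p[\,\cdot\,|\,F_n]$.  Set
\begin{align*}
Q_n&=\#\{0\leq t<n:B_{G_n}(e_t^+,r)\cong H,\ w_{t+1}\in S'\},\\
\pi&=\p[B_G(\rho,r)\cong H,\ w_1\in S'].
\end{align*}
Let $D_m$ be the set of words $(\omega_{-m},\ldots,\omega_m)$ which force $H$ and have $\omega_1\in S'$.  Let $D_m'$ be the set of words of this length which force no rooted graph.  Then
\begin{align*}
N_n(D_m)&\leq Q_n\leq N_n(D_m)+N_n(D_m')+2m,\\
\mu_m(D_m)&\leq\pi\leq\mu_m(D_m)+\mu_m(D_m').
\end{align*}
Since $Z$ is a.s.\ admissible, Proposition~\ref{prop:forcing} gives $\mu_m(D_m')\to0$ as $m\to\infty$.  Applying Theorem~\ref{thm:words} to $D_m$ and $D_m'$ and then letting $m\to\infty$, we find that $Q_n/n\to\pi$ in probability.

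For (i), take $S'=S$.  Given $G_n$, the probability that $B_{G_n}(\rho_n,r)\cong H$ is $(Q_n+O(1))/(n+1)$.  This tends in probability to $\pi=\p[B_G(\rho,r)\cong H]$.

For (ii), take $S'=\{\move_e\}$.  By Lemma~\ref{lem:endpoints}, $Q_n$ is the number of vertices other than the poles whose ball is isomorphic to $H$.  The total number of vertices is $V_n=2+\#\{1\leq s\leq n:w_s=\move_e\}$, and $V_n/n\to p_0$ in probability by Theorem~\ref{thm:words}.  Given $G_n$, the probability that $B_{G_n}(\rho_n,r)\cong H$ is $(Q_n+O(1))/V_n$.  This tends in probability to
\[
\pi/p_0=\p[B_G(\rho,r)\cong H\,|\,w_1=\move_e].
\]
In both cases, bounded convergence gives the limit of the unconditional probabilities.
\end{proof}

\begin{remark}
\label{rem:roots}
The limits in (i) and (ii) differ.  Indeed, the edges $e_0,e_{\tau(0)-1},e_{\tau(0)}$ are all incident to $\rho$.  So $\deg\rho=2$ implies $\tau(0)=1$, that is, $w_1=\move_e$.  Therefore
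\[
\p[\deg\rho=2]=p_0\,\p[\deg\rho=2\,|\,w_1=\move_e].
\]
Here $p_0<1$, and both sides are positive because $\deg\rho=2$ when $(w_0,w_1,w_2)=(\move_{0,1},\move_e,\move_{1,0})$.
\end{remark}

\begin{remark}
The tail of $\mu$ played no role in Sections~\ref{sec:words} and~\ref{sec:bs}.  The same proof gives Theorem~\ref{thm:local} for the maps encoded by any centered step law on $S$ which charges $\move_e$, $\move_{0,0}$, $\move_{1,0}$, and $\move_{0,1}$.
\end{remark}

\end{document}
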